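\documentclass[11pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{observation}[theorem]{\bf Observation}
\newtheorem{question}[theorem]{\bf Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[A short proof of the Glebov--Luria theorem]{A short proof of the Glebov--Luria theorem on Latin transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The largest number of transversals that a Latin square of order $n$ can have is $\left((1+o(1))\frac{n}{e^2}\right)^n$. The upper bound is due to Taranenko, and the lower bound to Glebov and Luria.

We give a short proof of the lower bound, for all $n$, using only linearity of expectation and Stirling's formula. It extends to Latin hypercubes of any fixed dimension. We also include a short proof of the upper bound.
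\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A {\em Latin square} of order $n$ is a set of triples (row, column, symbol), each coordinate ranging over $n$ values, such that any values of any two coordinates occur together in exactly one triple. The triples are called {\em entries}, and two entries {\em conflict} if they agree in some coordinate. A {\em partial transversal} is a set of entries no two of which conflict, and a {\em transversal} is a partial transversal of size $n$. The survey~\cite{Mo24} describes the history of the subject.

We are interested in $T(n)$, the largest number of transversals in a Latin square of order $n$. McKay, McLeod and Wanless~\cite{MMW06} bounded $T(n)$ from below by an exponential function and from above by an exponentially small fraction of $n!$. Potapov~\cite{Po16} raised the lower bound to $n^{n/6}e^{-O(n)}$.

The sharp upper bound was found by Taranenko, and it holds in every dimension. A {\em $d$-dimensional Latin hypercube} of order $n$ is a set of $(d+1)$-tuples, each coordinate ranging over $n$ values, such that any values of any $d$ coordinates occur together in exactly one tuple. Conflicts and transversals are defined as before, and $T(d,n)$ is the largest possible number of transversals. Thus $T(n)=T(2,n)$.

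\begin{theorem}[Taranenko~\cite{Ta15}]
\label{upperbound}
If $d\geq 2$ is fixed and $n\to\infty$, then
\[
T(d,n)\leq\left((1+o(1))\frac{n^{d-1}}{e^d}\right)^n.
\]
\end{theorem}

The purpose of this note is to give a simpler proof of the matching lower bound.

\begin{theorem}[Glebov and Luria~\cite{GL16}]
\label{lowerbound}
As $n\to\infty$ through all integers,
\[
T(n)\geq\left((1-o(1))\frac{n}{e^2}\right)^n.
\]
\end{theorem}

Several stronger results are now known, with much longer proofs. Kwan~\cite{Kw20} showed by absorption that almost every Latin square attains this bound; see also Gould and Kelly~\cite{GK23}. Using variants of the circle method, Eberhard, Manners and Mrazovi\'c obtained asymptotic formulas for cyclic squares of odd order~\cite{EMM19} and for random squares~\cite{EMM23}. The simplest earlier proof that we know is the original one.

We take the outline of our construction from~\cite{GL16}. As in that paper, we blow up a Latin square using random blocks, count transversals with equally many entries in all but a few reserved blocks, and sacrifice the reserved blocks to adjust the order. The new part is the count. Glebov and Luria enumerate suitable permutation matrices, estimate the probability that no symbol repeats within a block, and then estimate the conditional probability that none repeats between blocks. We instead choose a small partial transversal in each block {\em before} its rows, columns and symbols receive random labels. There are roughly $(en)^n$ such choices. For each of them, the requirements on the rows, the columns and the symbols are independent, and each holds with probability at least $e^{-n}$ for the same one-line reason.

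The construction becomes simpler as well. All blocks are copies of one cyclic square, their number stays fixed as $n$ grows, and only one transversal of blocks is reserved. So there are no growth rates to balance, and we do not need the Bose--Shrikhande--Parker theorem on orthogonal Latin squares~\cite{BSP60}, which is invoked in~\cite{GL16}.

Section~\ref{sec:upper} proves Theorem~\ref{upperbound}, so that the asymptotics of $T(n)$ are established here in full. Section~\ref{sec:lower}, which can be read independently, proves Theorem~\ref{lowerbound}. Section~\ref{sec:concl} extends the lower bound to hypercubes.

\section{A short proof of Theorem~\ref{upperbound}}
\label{sec:upper}

We show that a random greedy algorithm produces each transversal with a probability that is not too small. This is the entropy proof of~\cite{GL16} in elementary form. The random ordering goes back to Radhakrishnan~\cite{Ra97}, and sequential sampling has been used in a similar way for permanents (see, e.g.,~\cite{AR19}).

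Let $A$ be a $d$-dimensional Latin hypercube of order $n$. The algorithm repeatedly picks a uniformly random entry of $A$ that conflicts with no earlier pick, for as long as this is possible. Fix a transversal $X$ and order its entries uniformly at random. For $1\leq t\leq n$, let $N_t\geq 1$ be the number of entries of $A$ that conflict with none of the first $n-t$ entries of $X$. Summing over the $n!$ orderings, we see that the algorithm outputs $X$ with probability
\begin{equation}
\label{eq:greedy}
p_X=n!\,\E\left[\frac{1}{N_1\cdots N_n}\right]\geq\frac{n!}{\E[N_1]\cdots\E[N_n]}.
\end{equation}
The last step is Jensen's inequality for the function $1/(u_1\cdots u_n)$, which is convex on the positive orthant.

Each of the $n^d$ entries of $A$ conflicts with $j$ entries of $X$ for some $1\leq j\leq d+1$. It is counted by $N_t$ only if all $j$ are among the last $t$, which has probability at most $(t/n)^j$. Moreover, $j=d+1$ unless the entry agrees in two coordinates with a single member of $X$. There are at most $n\binom{d+1}{2}n^{d-2}$ such exceptions, and this number is at most $a^d$ for an integer $a=O(n^{1-1/d})$. Hence
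\[
\E[N_t]\leq n^d\left(\frac tn\right)^{d+1}+a^d\,\frac tn\leq\frac tn\,(t+a)^d.
\]
Now~\eqref{eq:greedy} gives $p_X\geq n^n/((n+a)!)^d$. Since $\sum_X p_X\leq 1$ and $(n+a)!\leq n!\,(n+a)^a=n!\,e^{o(n)}$, the number of transversals of $A$ is at most
\[
\frac{((n+a)!)^d}{n^n}=\left((1+o(1))\frac{n^{d-1}}{e^d}\right)^n,
\]
as claimed. \qed

\section{Proof of Theorem~\ref{lowerbound}}
\label{sec:lower}

We build a random Latin square whose order is slightly below $n$, and then enlarge it. The enlargement is the classical operation of {\em prolongation}~\cite{Br44,HS74}, which plays the same role in~\cite{GL16,Po16}.

\begin{observation}
\label{obs:prolong}
Let $L$ be a Latin square of order $N$ with disjoint transversals $D_1,\ldots,D_s$, and let $K$ be a Latin square on a set $W=\{w_1,\ldots,w_s\}$ of new values. Then some Latin square of order $N+s$ contains both $K$ and $L\setminus(D_1\cup\cdots\cup D_s)$.
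\end{observation}

\begin{proof}
For each $t$, replace every $(x,y,z)\in D_t$ by $(w_t,y,z)$, $(x,w_t,z)$ and $(x,y,w_t)$. Then add $K$. In any two coordinates, two old values still occur together once, an old value occurs once with $w_t$ because $D_t$ is a transversal, and two new values occur together once, in $K$.
\end{proof}

For odd $k$, the cyclic square $C_k=\{(x,y,x+y):x,y\in\Z_k\}$ splits into the $k$ transversals $\{(x,x+t,2x+t):x\in\Z_k\}$, $t=1,\ldots,k$. If $k\geq3$ and we prolong along one of them, then any other forms a transversal together with $(w_1,w_1,w_1)$. So there is a Latin square with a transversal in every order greater than $2$.

Let $m\geq 6$ be even, let $k$ be odd, and put $N=mk$. Take a Latin square $Q$ on $\{1,\ldots,m\}$ with a transversal $D$, and disjoint sets $V_1,\ldots,V_m$ of size $k$. For each entry $q=(i,j,l)$ of $Q$, choose uniformly random bijections from $\Z_k$ to $V_i$, to $V_j$ and to $V_l$, with all $3m^2$ bijections independent. Let $\varphi_q:\Z_k^3\to V_i\times V_j\times V_l$ apply these three bijections coordinatewise, and set
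\[
L=\bigcup_{q\in Q}\varphi_q(C_k).
\]
This is a Latin square of order $N$, since the values of two coordinates determine first $q$ and then one entry of the {\em block} $\varphi_q(C_k)$.

Call the blocks with $q\in D$ {\em reserved}. Taking the image of the $t$-th transversal of $C_k$ in every reserved block gives a transversal $D_t$ of $L$, and $D_1,\ldots,D_k$ are disjoint.

\begin{lemma}
\label{lem:count}
If $k=(m-1)b$ for an integer $b$, then the expected number of transversals of $L$ that avoid the reserved blocks is at least
\[
\left(\frac{(k^2-3kb)^b}{b!}\right)^{m(m-1)}e^{-3N}.
\]
\end{lemma}

\begin{proof}
An entry of $C_k$ conflicts with at most $3k$ entries, itself included. Choosing entries one at a time, we find at least $(k^2-3kb)^b/b!$ partial transversals of size $b$ in $C_k$. Fix such a partial transversal $X_q$ for each of the $m(m-1)$ entries $q\in Q\setminus D$, and let
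\[
X=\bigcup_{q\in Q\setminus D}\varphi_q(X_q)\subseteq L.
\]
Whatever the bijections are, different families $(X_q)$ give different sets $X$. It therefore suffices to show that $X$ is a transversal with probability at least $e^{-3N}$.

Fix $i$. Exactly $m-1$ entries $q\in Q\setminus D$ have first coordinate $i$. For each of them, the $b$ rows of $X_q$, listed in a fixed order, are sent to a uniformly random sequence of $b$ distinct elements of $V_i$. The concatenation of these $m-1$ independent sequences is uniformly distributed on a subset of $V_i^k$ that contains all $k!$ orderings of $V_i$. Thus $X$ uses every row in $V_i$ exactly once with probability at least $k!/k^k\geq e^{-k}$.

The same holds for the columns in $V_i$ and for the symbols in $V_i$. As $i$ varies we obtain $3m$ events, which are independent because they depend on disjoint sets of bijections. With probability at least $e^{-3mk}=e^{-3N}$ they all occur, and then $X$ is a transversal.
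\end{proof}

To deduce Theorem~\ref{lowerbound}, fix an even $m\geq 6$ and let $n\to\infty$. Let $b$ be the largest odd integer with $m(m-1)b\leq n-3$, and put $k=(m-1)b$, $N=mk$ and $s=n-N$. Then $k$ is odd and $3\leq s<2m^2$, so $s\leq k$ for large $n$.

Choose an outcome $L$ that attains the bound of Lemma~\ref{lem:count}, and prolong it along $D_1,\ldots,D_s$ using a square $K$ that has a transversal. The result $L'$ has order $n$. Every transversal of $L$ that avoids the reserved blocks becomes a transversal of $L'$ when we add a fixed transversal of $K$. Since $k^2-3kb=(1-4/m)Nb$, $(b!)^{1/b}=(1+o(1))b/e$ and $N=n-O(1)$, we get
\[
T(n)\geq\left(\frac{k^2-3kb}{e^3\,(b!)^{1/b}}\right)^N=\left(\left(1-\frac4m-o(1)\right)\frac{n}{e^2}\right)^n.
\]
As $m$ can be arbitrarily large, the theorem follows. \qed

\section{Concluding remarks and open questions}
\label{sec:concl}

For $d\geq3$, Glebov and Luria stated that Theorem~\ref{upperbound} is sharp for infinitely many orders, and they expected it to be sharp for all orders. Eberhard~\cite{Eb17} obtained a more precise lower bound whenever $d$ is odd or $n\not\equiv2\pmod 4$, and Hou and Zhang~\cite{HZ26} recently went as far as counting the decompositions of a random Latin hypercube into transversals. Our argument treats all orders by elementary means.

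\begin{theorem}
\label{hypercubes}
If $d\geq2$ is fixed and $n\to\infty$ through all integers, then
\[
T(d,n)\geq\left((1-o(1))\frac{n^{d-1}}{e^d}\right)^n.
\]
\end{theorem}

\begin{proof}
Fix an even $m\geq d+4$ and put $r=(m-1)^{d-1}$. Let $b$ be the largest odd integer with $mrb\leq n-3$, and put $k=rb$ and $N=mk$. Then $k$ is odd and $3\leq n-N=O(1)$, so for large $n$ we can build a square $L'$ of order $n$ as in Section~\ref{sec:lower}, using arbitrary bijections. By renaming the columns and symbols of $Q$ and $K$ beforehand, we may assume that $D$ consists of the triples $(i,i,i)$ and that $(w,w,w)\in K$ for all $w\in W$. Write $x\circ y=z$ when $(x,y,z)\in L'$. The tuples
\[
\bigl(x_1,\ldots,x_d,\ (\cdots(x_1\circ x_2)\circ\cdots)\circ x_d\bigr)
\]
form a Latin hypercube $A$ of order $n$, which contains $(w,\ldots,w)$ for all $w\in W$.

Call $(i_1,\ldots,i_{d+1})$ {\em good} if there is a chain of entries $(p_{t-1},i_t,p_t)\in Q\setminus D$, $t=2,\ldots,d$, with $p_1=i_1$ and $p_d=i_{d+1}$. Such a chain is unique. Prescribing one coordinate of an entry of $Q\setminus D$ leaves $m-1$ choices for that entry. Building the chain outwards from any prescribed $i_t$, we see that each value occurs in each coordinate of exactly $r$ good tuples. In particular, there are $mr$ good tuples.

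Since $L'$ contains all unreserved blocks, for each good tuple the part of $A$ in $V_{i_1}\times\cdots\times V_{i_{d+1}}$ is a Latin hypercube of order $k$. It has $k^d$ entries, each in conflict with at most $(d+1)k^{d-1}$ of them. So it has at least $(k^d-(d+1)k^{d-1}b)^b/b!$ partial transversals of size $b$.

In each of these $mr$ disjoint subcubes, relabel the values of each coordinate by an independent uniformly random permutation. This replaces a subcube by another one on the same sets, so $A$ remains Latin. Fix in advance one partial transversal of size $b$ in each subcube. As in Lemma~\ref{lem:count}, now with $r$ sequences in each concatenation, their images use every element of $V_i$ exactly once in a given coordinate with probability at least $e^{-k}$. These $(d+1)m$ events are independent. If they all occur, adding the entries $(w,\ldots,w)$ gives a transversal. By linearity of expectation,
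\[
T(d,n)\geq\left(\frac{k^d-(d+1)k^{d-1}b}{e^{d+1}\,(b!)^{1/b}}\right)^N
=\left(\left(\frac{r-d-1}{m^{d-1}}-o(1)\right)\frac{n^{d-1}}{e^d}\right)^n.
\]
Finally, $(r-d-1)/m^{d-1}\to1$ as $m\to\infty$.
\end{proof}

Glebov and Luria also asked whether every Latin square of odd order has $(1-o(1))^nT(n)$ transversals. Dai, Divoux and Kelly~\cite{DDK25} showed that the answer is negative, and Luria~\cite{Lu26} improved their bound.

One can ask, too, about the lower order terms of $T(n)$. Section~\ref{sec:upper} gives $T(n)\leq e^{O(\sqrt n\log n)}(n!)^2/n^n$, while for odd $n$ the square $C_n$ has $(e^{-1/2}+o(1))(n!)^2/n^{n-1}$ transversals~\cite{EMM19}. We do not know which is closer to the truth.

\begin{question}
Is $T(n)\leq n^{O(1)}\,(n!)^2/n^n$?
\end{question}

\end{document}
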